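\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Travelling patch pairs of every size]{Existence and analyticity of travelling patch pairs of every size for the generalized SQG equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the gSQG equation with $\alpha\in[1,2)$, Cao, Qin, Zhan and Zou constructed travelling pairs of patches whose size is small compared with their distance. We remove the smallness assumption: a travelling pair with real analytic boundary exists for every area and every distance between the centroids, and its two halves never touch. Each half has finitely many components, and exactly one if the ratio of size to distance is small or large. We also prove that every co-rotating or travelling patch with Lipschitz boundary is real analytic.
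\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with the generalized surface quasi-geostrophic (gSQG) equation
\begin{equation}\label{1-1}
\partial_t\vartheta+\mathbf v\cdot\nabla\vartheta=0,\qquad \mathbf v=\nabla^\perp(-\Delta)^{-1+\frac\alpha2}\vartheta\qquad\text{in }\R^2\times\R,
\end{equation}
where $(x_1,x_2)^\perp=(x_2,-x_1)$. For $0<\alpha<2$, the operator $(-\Delta)^{-1+\alpha/2}$ is convolution with $\frac{C_\alpha}{2\pi}K$, where
$$K(x)=|x|^{-\alpha},\qquad C_\alpha=\frac{\Gamma(\alpha/2)}{2^{1-\alpha}\Gamma(1-\alpha/2)}.$$
The values $\alpha=0$ and $\alpha=1$ give the Euler and SQG equations. We assume $\alpha\in[1,2)$ throughout. In this range the velocity of a patch is unbounded near its boundary.

Hmidi and Mateu \cite{HM} obtained co-rotating and travelling pairs of small patches for $\alpha\in[0,1)$ by the implicit function theorem. Cao, Qin, Zhan and Zou \cite{CQZZ} treated $\alpha\in[1,2)$. Their patches have size $\eps<\eps_0$, with $\eps_0$ unspecified, and are convex and of class $C^\infty$. More general configurations of small patches were found in \cite{HW,CF,Cu}. Other constructions of travelling pairs for \eqref{1-1} give smooth profiles, or concentrated or slow vortices \cite{GS,Ao,CQZZ2,CLQ}.

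Much more is known far from point vortices when $\alpha=0$. Garc\'ia and Haziot \cite{GH} continued the small pairs to global curves, and a variational family of dipoles is studied in \cite{AJQZ}. The touching pair of Sadovskii was constructed in \cite{CJS,HT}, and the variational one is connected and convex \cite{QSW}. Cao, Wang and Wang \cite{CWW} proved that energy maximizing patches in a bounded domain are bounded by finitely many analytic curves. For $\alpha\ge1$ we know of no earlier travelling patch pair with regular boundary outside the perturbative regime. One obstacle is that a maximizer locally solves the fractional unstable obstacle problem of order $s=1-\alpha/2\le1/2$. The regularity of its free boundary is listed as an open question by Allen and Smit Vega Garcia \cite{AS}.

Concerning rotating patches, smoothness and analyticity near discs are due to Castro, C\'ordoba and G\'omez-Serrano \cite{CCG1,CCG2}. For $\alpha=0$, analyticity holds along global branches \cite{HMW}, but there are also rotating patches with corners \cite{HTZ}.

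We now fix the notation. A \emph{patch} is a function $\vartheta_0=\sum\gamma_i\chi_{D_i}$, where the $\gamma_i$ are nonzero constants and the $D_i$ are finitely many bounded Lipschitz domains with disjoint closures. Then $K*\vartheta_0$ is continuous and belongs to $W^{1,1}_{\rm loc}$, so \eqref{1-1} makes sense in distributions. An integration by parts shows that $\vartheta_0$ rotates or travels uniformly if and only if
\begin{equation}\label{1-2}
K*\vartheta_0+p\quad\text{is constant on each boundary curve.}
\end{equation}
Here $p$ is the suitably normalized stream function of the moving frame: a multiple of $|x-x^0|^2$, or a linear function. We write $\Pi=\{x_1>0\}$ and $x^*=(-x_1,x_2)$. A function is \emph{Steiner symmetric} if it is even in $x_2$ and nonincreasing in $|x_2|$.

Our first result removes the threshold $\eps_0$ from \cite[Theorem 1.2]{CQZZ}.

\begin{theorem}\label{thm1}
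Suppose $\alpha\in[1,2)$ and $d>0$. For every $\eps>0$ there are $W>0$ and a bounded open set $D=\{|x_2|<l(x_1)\}$ with $\overline D\subset\Pi$ such that:
\begin{enumerate}
\item[(i)] $D$ has area $\pi\eps^2$ and centroid $(d,0)$;
\item[(ii)] $D$ is a finite union of simply connected domains with disjoint closures and real analytic boundaries;
\item[(iii)] $\vartheta(x,t)=\eps^{-2}(\chi_{D^*}-\chi_D)(x-tWe_2)$ is a global solution of \eqref{1-1}.
\end{enumerate}
\end{theorem}

The second result describes the two ends of the family. In particular, pairs of two simply connected analytic patches exist with $\eps/d$ arbitrarily large.

\begin{theorem}\label{thm2}
There are $0<\eps_1\le\eps_2<\infty$, depending only on $\alpha$, such that the set $D$ constructed in Theorem \ref{thm1} is connected whenever $\eps/d\le\eps_1$ or $\eps/d\ge\eps_2$. For fixed $d$,
$$W=\frac{\alpha C_\alpha}{2(2d)^{1+\alpha}}+O(\eps^2)\quad(\eps\to0),\qquad
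W=\frac{(2-\alpha)C_\alpha\cS_\alpha+o(1)}{2\pi d^{\alpha-1}\eps^2}\quad(\eps\to\infty),$$
where $\cS_\alpha\in(0,\infty)$ is defined in \eqref{3-1}.
\end{theorem}

The last result strengthens the regularity part of \cite[Theorem 1.3]{CQZZ} for both kinds of solutions. It needs no smallness, symmetry or variational property, and it shows that corners do not occur for $\alpha\ge1$.

\begin{theorem}\label{thm3}
Suppose $\alpha\in[1,2)$. Every uniformly rotating or travelling patch with Lipschitz boundary has real analytic boundary.
\end{theorem}

\begin{remark}
We do not prove that $D$ is connected for $\eps_1<\eps/d<\eps_2$, nor that it is convex. For co-rotating patches we improve the regularity, but not the range of existence.
\end{remark}

We maximize the energy at given mass and impulse, following the classical approach of \cite{Tu,CJS}. For $\alpha\ge1$ a scaling identity keeps the maximizer away from the axis. Most of the work goes into its boundary, and uses several known ideas. The monotonicity formula is that of \cite{ALP,AS}, based on the extension of \cite{CS}. The passage from flat to Lipschitz is modelled on Caffarelli's $\eps$-monotonicity method \cite{Ca}. Singular cones are excluded by a ground state substitution as in \cite{FS}; Caselli \cite{Cas} used Hardy's inequality in a similar way for nonlocal minimal cones. Here we displace the free boundary itself, which is a different test from the notion of stability under which some singular solutions are stable in \cite{AS}. Lemma \ref{lem4-1} adapts the growth lemmas of \cite{Si,KM}. The comparison of velocities at the end of Section 3 appears, for the Sadovskii vortex, in \cite{QSW}.

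Section 2 constructs the pairs and proves that their boundaries are Lipschitz. Section 3 proves Theorem \ref{thm2}. Section 4, which is independent of the other two, proves Theorem \ref{thm3}. Two integrals are estimated in the appendix.

\section{Existence of travelling global solutions for the gSQG equation}

Put $\kappa=2-\alpha$. For $x,y\in\Pi$ let
\begin{equation}\label{2-1}
G(x,y)=K(x-y)-K(x-y^*)=\frac\alpha2\int_0^{4x_1y_1}(|x-y|^2+t)^{-1-\frac\alpha2}dt .
\end{equation}
We write $\cG\omega(x)=\int_\Pi G(x,y)\omega(y)dy$ and
$$E(\omega)=\frac12\int\omega\,\cG\omega,\qquad M(\omega)=\int\omega,\qquad I(\omega)=\int x_1\omega .$$
Let $\cA$ be the set of measurable $\omega:\Pi\to[0,1]$ with $M$ and $I$ finite. We shall often use
\begin{equation}\label{2-2}
|K*\rho|\le C\|\rho\|_1^{\kappa/2}\qquad\text{if }|\rho|\le1 .
\end{equation}
The dilation $\omega_{a,b}(x)=\omega(x_1/a,x_2/b)$ has mass $abM$ and impulse $a^2bI$, and $E(\omega_{a,a})=a^{4-\alpha}E(\omega)$. By \eqref{2-1}, for $a,b\in[\frac12,2]$ and $j\le2$,
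\begin{equation}\label{2-3}
\big|\nabla^j_{a,b}\,G\big((ax_1,bx_2),(ay_1,by_2)\big)\big|\le CG(x,y).
\end{equation}
Thus $E(\omega_{a,b})$ is $C^2$ in $(a,b)$, with derivatives bounded by $CE(\omega)$.

\subsection{Energy maximizers}

\begin{lemma}\label{lem2-1}
For any $M_0,I_0>0$, the maximum of $E$ over $\{\omega\in\cA:M\le M_0,\ I\le I_0\}$ is attained at a Steiner symmetric function.
\end{lemma}

\begin{proof}
The kernel $G$ is decreasing in $|x_2-y_2|$. By the Riesz rearrangement inequality \cite[Chapter 3]{LL} in the variable $x_2$, there is a Steiner symmetric maximizing sequence $\omega_n$. We may assume that it has a weak-$*$ limit $\omega$, which is admissible and Steiner symmetric. The integral of $\omega_n$ over $B_R(x)$ is at most $I_0/(x_1-R)$ if $x_1>R$, and at most $RM_0/(|x_2|-R)$ if $|x_2|>R$. Since
$$\cG\omega_n(x)\le C\Big(\int_{B_R(x)}\omega_n\Big)^{\kappa/2}+M_0R^{-\alpha},$$
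the functions $\cG\omega_n$ tend to zero at infinity, uniformly in $n$. They are equicontinuous and converge pointwise to $\cG\omega$, so they converge uniformly. Hence $E(\omega_n)\to E(\omega)$.
\end{proof}

From now on $\omega$ is such a maximizer, and $E,M,I$ without arguments refer to it. Clearly $\omega\ne0$. Set $m(\zeta)=|M(\zeta)|+|I(\zeta)|$.

\begin{lemma}\label{lem2-2}
There are $w,\mu\in\R$ such that $F=E-wI-\mu M$ and $u=\cG\omega-wx_1-\mu$ satisfy
\begin{equation}\label{2-4}
F(\omega+\zeta)-F(\omega)=\int u\zeta+E(\zeta)\le Cm(\zeta)\big(m(\zeta)+\|\zeta\|_1\big)
\end{equation}
whenever $\omega+\zeta\in\cA$ and $m(\zeta)+\|\zeta\|_1$ is small. Moreover $\omega=\chi_D$ a.e., where $D=\{u>0\}$.
\end{lemma}

\begin{proof}
The functionals $Y\mapsto\int\omega\operatorname{div}Y$ and $Y\mapsto\int\omega\operatorname{div}(x_1Y)$ on $C_c^\infty(\Pi;\R^2)$ are linearly independent. Otherwise $\omega$ would be constant on each side of a vertical line, hence zero. Choose $Y_1,Y_2$ on which they form an invertible matrix. Put $\Phi_s={\rm id}+s_1Y_1+s_2Y_2$ and $\tilde\omega^s=\tilde\omega\circ\Phi_s^{-1}$. We define $w,\mu$ by requiring $\nabla_sF(\omega^s)=0$ at $s=0$.

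Let $\tilde\omega=\omega+\zeta$. By the inverse function theorem there is $s$ with $|s|\le Cm(\zeta)$ such that $\tilde\omega^s$ has the mass and impulse of $\omega$. Then $F(\tilde\omega^s)\le F(\omega)$. The first two $s$-derivatives of $G(\Phi_sx,\Phi_sy)$ are bounded by $CK(x-y)$. A change of variables and \eqref{2-2} therefore give $|\nabla_sF(\tilde\omega^s)|\le C(|s|+\|\zeta\|_1)$, and \eqref{2-4} follows.

Replacing $\zeta$ by $t\zeta$ with $t\downarrow0$ gives $\int u\zeta\le0$. So $\omega=1$ a.e.\ on $\{u>0\}$ and $\omega=0$ a.e.\ on $\{u<0\}$. If $\zeta$ is supported in a fixed compact subset of $\Pi$, then \eqref{2-4} implies
\begin{equation}\label{2-5}
\frac12\iint K(x-y)\zeta(x)\zeta(y)\le\int|u||\zeta|+C\|\zeta\|_1^2 .
\end{equation}
Take $\zeta=(1-\omega)\chi_Z$ or $\zeta=-\omega\chi_Z$, with $Z=\{u=0\}\cap B_r(x)$. The left side is at least $\frac12(2r)^{-\alpha}\|\zeta\|_1^2$, so both choices vanish for small $r$. Hence $|\{u=0\}|=0$.
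\end{proof}

Since $u$ is Steiner symmetric, $D=\{|x_2|<l(x_1)\}$ for some $l\ge0$. Define
$$P=\frac{d}{d\lambda}\Big|_{\lambda=1}\frac{E(\omega_{1,\lambda})}\lambda,\qquad V_D(x)=\alpha\int_D\frac{x_1+y_1}{|x-y^*|^{\alpha+2}}dy .$$

\begin{lemma}\label{lem2-3}
We have $P>0$ and
\begin{equation}\label{2-6}
wI=\kappa E-2P,\qquad \mu M=(\alpha-1)E+3P .
\end{equation}
Furthermore $w,\mu>0$, $M=M_0$, $I=I_0$, and $\{u\ge0\}$ is a compact subset of $\Pi$.
\end{lemma}

\begin{proof}
For given $x_1,y_1$, let $g(s)=G((x_1,s),(y_1,0))$. Let $T$ be the convolution of the indicator functions of $(-l(x_1),l(x_1))$ and $(-l(y_1),l(y_1))$. It is even and nonincreasing in $|s|$, and
$$\lambda^{-1}E(\omega_{1,\lambda})=\frac12\iiint g(s)T(s/\lambda)\,ds\,dx_1dy_1 .$$
This is nondecreasing in $\lambda$, and Fatou's lemma gives
\begin{equation}\label{2-7}
P\ge\iint\int_{|l(x_1)-l(y_1)|}^{l(x_1)+l(y_1)}s\,g(s)\,ds\,dx_1dy_1>0 .
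\end{equation}
By \eqref{2-4}, $F(\omega_{a,b})$ is stationary at $(1,1)$. This means $wI+\mu M=E+P$ and $3wI+2\mu M=(4-\alpha)E$, which is \eqref{2-6}. As $\alpha\ge1$, we get $\mu>0$.

For $t>0$, the translate $\omega(\cdot-te_1)$ has mass $M$ and impulse $I+tM$. By Fatou's lemma, the lower right derivative of its energy at $t=0$ is at least $\int_DV_D>0$. Hence $I=I_0$, and \eqref{2-4} gives $w>0$. The function $\omega_{\lambda^{-1/3},\lambda^{2/3}}$ has impulse $I$, mass $\lambda^{1/3}M$ and energy $\lambda^{(\alpha-1)/3}\lambda^{-1}E(\omega_{1,\lambda})$, which exceeds $E$ for $\lambda>1$. Hence $M=M_0$. Finally $\{u\ge0\}\subset\{\cG\omega\ge\mu\}$, and $\cG\omega$ is continuous and vanishes on $\partial\Pi$ and at infinity.
\end{proof}

\subsection{Flat free boundaries are Lipschitz}

Fix a radial nonincreasing $\xi\in C_c^\infty(B_1)$ with $\xi=1$ on $B_{1/2}$, and put $K^\delta=K\xi(\cdot/\delta)$.

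\begin{lemma}\label{lem2-4}
There is $\tau_0>0$ with the following property. Let $v$ be continuous on $[-3,3]^2$ and let $\rho=\chi_{\{v>0\}}$. Assume that
\begin{enumerate}
\item[(a)] $v>0$ for $x_2<-\tau_0/2$, and $v<0$ for $x_2>\tau_0/2$;
\item[(b)] $g=v-K^1*\rho$ is $C^1$ on $[-2,2]^2$, and $|\partial_1g|\le-\frac12\partial_2g$ there.
\end{enumerate}
Then $\{v=0\}\cap\{|x_1|\le1\}$ is the graph of a $1$-Lipschitz function of $x_1$.
\end{lemma}

\begin{proof}
Let $f^+(s)$ and $f^-(s)$ be the largest and smallest zeros of $v(s,\cdot)$. Set
$$\tau_k=16^{-k}\tau_0,\quad\delta_k=\tau_k^{1/2},\quad\sigma_k=\tau_k^{1/8},\quad\eta_0=\tfrac12,\quad\eta_{k+1}=\eta_k+\tau_k^{1/4},$$
together with $\delta_{-1}=1$, $r_0=3$, and $r_k=1+\sum_{j\ge k}\sigma_j$ for $k\ge1$. For small $\tau_0$ we have $\eta_k\le1$. It suffices to prove for all $k$ that
\begin{equation}\label{2-8}
f^+(s)-f^-(s')\le\eta_k|s-s'|+\tau_k\qquad\text{for }|s|,|s'|\le r_k .
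\end{equation}
For $k=0$ this follows from (a). Suppose that it holds up to $k$ and fails for $k+1$. Let $\varphi(s)=2\tau_k\sigma_k^{-1}(|s|-r_{k+1})^+$, and maximize
$$X_2-X_2'-\eta_{k+1}|X_1-X_1'|-\varphi(X_1)-\varphi(X_1')$$
over pairs of zeros $X,X'$ of $v$ with $|X_1|,|X_1'|\le r_k$. The maximum exceeds $\tau_{k+1}$. By \eqref{2-8}, a maximizing pair and its difference $z=X-X'$ satisfy
$$|X_1|,|X_1'|\le r_{k+1}+\sigma_k/2,\qquad|z|\le3\tau_k^{3/4},\qquad z_2\ge\eta_{k+1}|z_1|+\tau_{k+1}.$$

Fix $y_1$ with $|y_1|<\delta_k$. The set of $y_2$ with $\rho(X+y)>\rho(X'+y)$ has length at most $(f^+(X_1+y_1)-f^-(X_1'+y_1)-z_2)^+$. By maximality this is at most $4\tau_k\sigma_k^{-1}|y_1|$. Hence
\begin{equation}\label{2-9}
K^{\delta_k}*\rho(X)-K^{\delta_k}*\rho(X')\le C\tau_k\sigma_k^{-1}\delta_k^{2-\alpha}.
\end{equation}

The remaining part of $v$ is $g+\sum_{j=0}^kk_j*\rho$, where $k_j=K^{\delta_{j-1}}-K^{\delta_j}\ge0$. We have $k_j=K$ for $\delta_j\le|y|\le2\delta_j$, and $|\nabla k_j|\le C(\delta_j+|y|)^{-\alpha-1}$. Let $Y$ lie on the segment $[X',X]$. Then $B_{\delta_{j-1}}(Y)\subset\{|x_1|\le r_j\}$. The function $f_j(s)=\inf_{|s'|\le r_j}(f^-(s')+\eta_j|s-s'|)$ is $\eta_j$-Lipschitz, and $f_j\le f^-\le f^+\le f_j+\tau_j$ on $[-r_j,r_j]$. Its graph passes within distance $\delta_j$ of $Y$. Replace $\rho$ by the indicator function of the subgraph of $f_j$ and use the divergence theorem:
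$$-z\cdot\nabla(k_j*\rho)(Y)\ge(z_2-\eta_j|z_1|)\int k_j\big(Y-(s,f_j(s))\big)ds-C|z|\tau_j\delta_j^{-\alpha}.$$
The integral is at least $c\delta_j^{1-\alpha}$. Also $z_2-\eta_j|z_1|\ge\tau_j^{1/4}z_2$ and $|z|\le3z_2$. For small $\tau_0$, the right side is therefore at least $c\tau_j^{1/4}\delta_j^{1-\alpha}z_2$. By (b), $-z\cdot\nabla g\ge0$. Since $v(X)=v(X')$, comparison with \eqref{2-9} gives
$$c\tau_k^{5/4}\delta_k^{1-\alpha}\le C\tau_k\sigma_k^{-1}\delta_k^{2-\alpha}=C\tau_k^{11/8}\delta_k^{1-\alpha}.$$
This is false if $\tau_0$ is small.
\end{proof}

\subsection{Blow-up at a free boundary point}

Fix a zero of $u$ and move the origin there. With $\vartheta=\chi_D-\chi_{D^*}$, we have $u=K*\vartheta+p$ for an affine function $p$. For $X=(x,z)$ with $z\ge0$, put
$$U(X)=\int\vartheta(y)(|x-y|^2+z^2)^{-\alpha/2}dy+p(x).$$
Direct computation gives $\operatorname{div}(z^{\alpha-1}\nabla U)=0$, and $-z^{\alpha-1}\partial_zU\to2\pi\vartheta$ boundedly a.e.\ as $z\to0$. Also $|\nabla U|\le Cz^{1-\alpha}(1+|\log z|)$ for $z\le1$, so $z^{\alpha-1}|\nabla U|^2$ is locally integrable. Hence
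\begin{equation}\label{2-10}
\int z^{\alpha-1}\nabla U\cdot\nabla\phi=2\pi\int\vartheta\,\phi(\cdot,0)
\end{equation}
for every continuous, compactly supported $\phi$ of finite weighted energy. Let $B_r^+$ be the upper half ball and $S_r$ the upper hemisphere, and set
$$A(r)=\int_{B_r^+}z^{\alpha-1}|\nabla U|^2,\qquad A_0(r)=4\pi\int_{B_r}u^+,$$
$$\mathcal W(r)=r^{\alpha-4}(A-A_0)-\kappa r^{\alpha-5}\int_{S_r}z^{\alpha-1}U^2 .$$

\begin{lemma}\label{lem2-5}
For a.e.\ small $r$, we have $\mathcal W'(r)=2r^{\alpha-6}\int_{S_r}z^{\alpha-1}(X\cdot\nabla U-\kappa U)^2$.
\end{lemma}

\begin{proof}
Let $\Phi_t(X)=X+t\eta(|X|)X$, where $\eta$ is smooth, constant near $0$ and supported in $[0,r_*)$, with $r_*$ small. Put $U+\phi=U\circ\Phi_t^{-1}$ and $\omega+\zeta=\omega\circ\Phi_t^{-1}$. After a change of variables,
$$J(t)=\frac1{4\pi}\int_{B_{r_*}^+}z^{\alpha-1}|\nabla(U+\phi)|^2-\int_{B_{r_*}}(u+\phi)(\omega+\zeta)$$
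is seen to be smooth in $t$. By \eqref{2-10},
$$J(t)-J(0)=\frac1{4\pi}\int z^{\alpha-1}|\nabla\phi|^2-\int\phi\zeta-\int u\zeta\ge-\frac12\iint K\zeta\zeta-\int u\zeta .$$
The inequality follows by completing the square with the extension of $K*\zeta$, whose weighted energy is $2\pi\iint K\zeta\zeta$. We have $\|\zeta\|_1=o(1)$, and the integral of $\zeta$ against a smooth function is $O(t)$. So $m(\zeta)=O(t)$ and $E(\zeta)=\frac12\iint K\zeta\zeta+o(t)$. Now \eqref{2-4} gives $J(t)\ge J(0)-o(|t|)$, and hence $J'(0)=0$.

Letting $\eta\to\chi_{[0,r]}$, we obtain for a.e.\ $r$
$$\alpha A-rA'+2r\int_{S_r}z^{\alpha-1}(\partial_rU)^2=2A_0-rA_0' .$$
By \eqref{2-10} we also have $A=\int_{S_r}z^{\alpha-1}U\partial_rU+A_0/2$. Substituting these two identities into $\mathcal W'$ gives the formula.
\end{proof}

Let $U_r(X)=r^{-\kappa}U(rX)$, $u_r=U_r(\cdot,0)$ and $\vartheta_r(y)=\vartheta(ry)$. Since $u(0)=0$, there is $b_r\in\R^2$ such that
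\begin{equation}\label{2-11}
U_r(X)=b_r\cdot x+\int\Big(\frac1{(|x-y|^2+z^2)^{\alpha/2}}-\frac1{|y|^\alpha}-\frac{\alpha\,x\cdot y}{|y|^{\alpha+2}}\chi_{\{|y|>1\}}\Big)\vartheta_r(y)dy .
\end{equation}
The kernel is $O(|y|^{-\alpha-2})$ at infinity. So the integral is bounded and equicontinuous on compact sets, uniformly in $r$. The same holds for $\nabla g_r-b_r$, where $g_r=u_r-K^1*\vartheta_r$.

\begin{lemma}\label{lem2-6}
Suppose that $b_r$ stays bounded as $r\to0$. Then $\alpha>1$. After a rotation and along a sequence $r\to0$, we have $\vartheta_r\to\chi_{\{x_2<0\}}$ weakly-$*$, and $u_r\to-c\operatorname{sgn}(x_2)|x_2|^\kappa$ locally uniformly, with $c>0$.
\end{lemma}

\begin{proof}
\emph{Step 1. The limit is a finite union of sectors.} Along a sequence, $b_r$ converges and $\vartheta_r\to\omega_0$ weakly-$*$. Then $U_r\to U_0$ locally uniformly, and in $C^1_{\rm loc}(\{z>0\})$. Put $u_0=U_0(\cdot,0)$. The bound on $U_r$ shows that $\mathcal W$ is bounded below, so $\mathcal W'$ is integrable at $0$. By Lemma \ref{lem2-5}, $U_0$ is homogeneous of degree $\kappa$. We have $\omega_0=1$ on $\{u_0>0\}$ and $\omega_0=0$ on $\{u_0<0\}$.

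After rescaling, \eqref{2-5} holds for $u_r$ with $C$ replaced by $Cr^\alpha$. Apply it to $(1-\vartheta_r)\chi_B$ or $-\vartheta_r\chi_B$, whichever has the larger $L^1$ norm. This shows that $u_0$ does not vanish identically on any ball $B$. Applying it to compact subsets of $\{u_0<0\}$, and then using monotone convergence, we also get
\begin{equation}\label{2-12}
\frac12\int_S\int_SK(x-y)\le\int_S|u_0|\qquad\text{for all bounded measurable }S\subset\{u_0<0\}.
\end{equation}

By Steiner symmetry, $u_0$ is monotone in $x_2$ in each open quadrant. By homogeneity its zero set in a quadrant is a sector, hence at most one ray. So $\omega_0$ is the indicator function of a finite union of sectors. Let $\theta_1,\dots,\theta_{2N}$ be the unit directions of the rays across which $\omega_0$ jumps, in cyclic order, and let $\nu_k$ be the outer normals.

Apply the divergence theorem in \eqref{2-11} on large balls. It shows that, off the rays,
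$$q:=-\nabla u_0(x)-\sum_k\nu_k\int_0^\infty\big(K(x-t\theta_k)-(1+t)^{-\alpha}\big)dt$$
is independent of $x$. Homogeneity of $\nabla u_0$ then yields
\begin{equation}\label{2-13}
-\nabla u_0(x)=|x|^{1-\alpha}q+\sum_k\nu_k\int_0^\infty\big(K(x-t\theta_k)-(|x|+t)^{-\alpha}\big)dt .
\end{equation}
Comparing the two formulas gives $\sum_k\nu_k=(\alpha-1)q$. If $N=0$, then $u_0$ is linear and has one sign, so it vanishes. Hence $N\ge1$.

\emph{Step 2. Displacing one ray.} Fix $j$ and take coordinates in which $\theta_j=e_1$ and $\nu_j=e_2$. With $c_k=\theta_k\cdot\theta_j$ we have $\nu_k\cdot\nu_j=(-1)^{k-j}c_k$. Let $R$ and $H_\alpha$ be as in Lemma \ref{A-1}, and put
$$\sigma_j=q\cdot\nu_j+\sum_{k\ne j}(-1)^{k-j}R(c_k).$$
Let $0\le\varphi\in C_c^\infty(0,L)$. By \eqref{2-13}, as $x_2\downarrow0$ and uniformly for $x_1\in\operatorname{supp}\varphi$,
$$-u_0(x)=\int_0^{x_2}\int_0^LK(x_1-y,s)\,dy\,ds+a_L(x_1)x_2+o(x_2),$$
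where
$$a_L(x)=\sigma_jx^{1-\alpha}+\int_L^\infty\big((y-x)^{-\alpha}-(y+x)^{-\alpha}\big)dy-\int_0^L(y+x)^{-\alpha}dy .$$
Put $\Psi_h(a)=\int_0^a\int_0^aK(h,s-s')\,ds\,ds'$, so that $\Psi_h(a)\le a^2|h|^{-\alpha}$. For $S=\{0<x_2<t\varphi(x_1)\}$, with double integrals on the right taken over $(0,L)^2$,
\begin{align*}
\int_S|u_0|&=\frac12\iint\Psi_{x-y}(t\varphi(x))+\frac{t^2}2\int a_L\varphi^2+o(t^2),\\
\frac12\int_S\int_SK&=\frac12\iint\Psi_{x-y}(t\varphi(x))-\frac14\iint\Psi_{x-y}\big(t|\varphi(x)-\varphi(y)|\big).
\end{align*}
The leading terms cancel in \eqref{2-12}, and $t\to0$ gives
$$\frac12\iint\frac{(\varphi(x)-\varphi(y))^2}{|x-y|^\alpha}+\int a_L\varphi^2\ge0 .$$
Write $\varphi=fg$ with $f(x)=x^{-\kappa/2}$, and use the identity
$$(\varphi(x)-\varphi(y))^2=f(x)f(y)(g(x)-g(y))^2+(f(x)-f(y))\big(f(x)g(x)^2-f(y)g(y)^2\big).$$
Let $L\to\infty$ and put $g(e^s)=h(s)$. For all $0\le h\in C_c^\infty(\R)$ we obtain
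$$\frac12\iint\frac{(h(s)-h(s'))^2}{|2\sinh\frac{s-s'}2|^\alpha}\,ds\,ds'+(\sigma_j+H_\alpha)\int h^2\ge0 .$$
If $h$ is replaced by $h(\cdot/n)$, the first term is $O(1/n)$, while $\int h^2$ grows like $n$. Hence $\sigma_j\ge-H_\alpha$, and Lemma \ref{A-1} gives $\sigma_j>1$.

\emph{Step 3. The limit is a half-plane.} Let $T(c)=R(c)+(1+c)/2$. By Lemma \ref{A-1}, the $2N-1$ numbers $T(c_{j+1}),\dots,T(c_{j+2N-1})$ are nonnegative, and they first decrease and then increase. Pairing consecutive terms from both ends shows that $\sum_{k\ne j}(-1)^{k-j}T(c_k)\le0$. On the other hand,
$$\sum_{k\ne j}(-1)^{k-j}(1+c_k)=-2+\nu_j\cdot\sum_k\nu_k=-2+(\alpha-1)q\cdot\nu_j .$$
Therefore $1<\sigma_j\le1+\frac{3-\alpha}2\,q\cdot\nu_j$, so $q\cdot\nu_j>0$ for every $j$.

Summing over $j$ gives $(\alpha-1)|q|^2>0$, so $\alpha>1$. The normals are alternately $\theta_j^\perp$ and $-\theta_j^\perp$, so consecutive rays lie on opposite sides of the line $\R q$. This forces $N=1$. Now \eqref{2-13} reads $-\nabla u_0=\sum_{k=1}^2\nu_k\int_0^\infty K(x-t\theta_k)dt$. Since $u_0$ vanishes on the first ray, its tangential derivative there gives $\nu_2\cdot\theta_1=0$. Thus $\theta_2=-\theta_1$, and the formula for $u_0$ follows.
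\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Take $M_0=\pi\eps^2$ and $I_0=\pi\eps^2d$. Lemma \ref{lem2-3} gives (i) and shows that $\overline D$ is a compact subset of $\Pi$. We check that Lemma \ref{lem2-4} applies to some $u_r$ at every zero of $u$.

If $|b_r|\to\infty$ along a sequence, rotate so that $b_r=-|b_r|e_2$. Since $u_r-b_r\cdot x$ and $\nabla g_r-b_r$ are bounded on compact sets, (a) and (b) hold for large $|b_r|$. Otherwise Lemma \ref{lem2-6} gives (a) along a sequence. It also gives (b), because
$$\nabla g_r\to-e_2\int_\R(K-K^1)(x-te_1)\,dt\qquad\text{locally uniformly.}$$

Thus $\{u=0\}=\partial D$ is compact and is locally a Lipschitz graph with $D$ on one side. So $D$ has finitely many components, with disjoint closures, and they are simply connected by Steiner symmetry. As $u=0$ on $\partial D$, condition \eqref{1-2} holds. This gives (iii) with
\begin{equation}\label{2-14}
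W=\frac{C_\alpha w}{2\pi\eps^2}.
\end{equation}
The boundary is analytic by Theorem \ref{thm3}, which is proved in Section 4.
\end{proof}

\section{Connectedness and asymptotic speed}

Isotropic dilations take maximizers to maximizers, so only the ratio $\eps/d$ matters. We use the two constants
\begin{equation}\label{3-1}
\cS_*=\sup_{0\le\rho\le1}\frac{\iint K(x-y)\rho(x)\rho(y)}{2\|\rho\|_1^{1+\kappa/2}},\qquad
\cS_\alpha=\sup_{\rho\in\cA}\frac{E(\rho)}{M(\rho)^{\alpha-1}I(\rho)^\kappa}.
\end{equation}
The first is finite by \eqref{2-2}. For the second, \eqref{2-1} and scaling give $\int_\Pi G(x,y)y_1^{-1}dy=Cx_1^{1-\alpha}$. Since $2\rho(x)\rho(y)\le\rho(x)x_1/y_1+\rho(y)y_1/x_1$, we get $E(\rho)\le C\int x_1^\kappa\rho\le CM(\rho)^{\alpha-1}I(\rho)^\kappa$.

Split the components of $D$ into two groups $D_1,D_2$, and let $\eta=\eta(x_2)$ be Lipschitz. Since $u$ vanishes on $\partial D_1$, we have $\int_{D_1}\eta\,\partial_1u=0$. Mollifying $K$ and symmetrizing the self-interaction term, we obtain
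\begin{equation}\label{3-2}
\int_{D_1}\eta\,\big(w-V_{D_1}-\partial_1\cG\chi_{D_2}\big)=\frac12\int_{D_1}\int_{D_1}(\eta(x_2)-\eta(y_2))\,\partial_1K(x-y).
\end{equation}
The same holds with $D_1$ and $D_2$ exchanged. In particular $wM=\int_DV_D$. If $D$ is disconnected, we let $D_2$ be the component farthest from the axis and set $a=\inf_{D_2}x_1$. Then $D_1\subset\{x_1<a\}$.

\subsection{The case of small $\eps/d$}

\begin{lemma}\label{lem3-1}
Let $d=1$. For small $\eps$, $D$ is connected and $w=M(\alpha2^{-1-\alpha}+O(\eps^2))$.
\end{lemma}

\begin{proof}
Test the energy with a compactly supported, nearly optimal function for $\cS_*$, scaled to mass $M$ and centred at $(1,0)$. This gives $E\ge(\cS_*-o(1))M^{1+\kappa/2}$. The function $\lambda\mapsto E(\omega_{\lambda,1/\lambda})$ is therefore at most $(1+o(1))E$, and its second derivative is $O(E)$. So its derivative at $\lambda=1$, which equals $wI$, is $o(E)$. By \eqref{2-6}, $\mu\ge cE/M\ge c\eps^\kappa$.

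Since $K*\chi_D\ge\mu$ on $D$, \eqref{2-2} shows that $|D\cap B_{C\eps}(x)|\ge c\eps^2$ for every $x\in D$. Hence $D$ is covered by a bounded number of balls of radius $2C\eps$. Suppose that $\operatorname{diam}D/\eps\to\infty$ along a sequence. Then $D$ splits into two parts whose distance is much larger than $\eps$, with areas $tM$ and $(1-t)M$, where $c\le t\le1-c$. This gives
$$E\le\big(t^{1+\kappa/2}+(1-t)^{1+\kappa/2}+o(1)\big)\cS_*M^{1+\kappa/2},$$
a contradiction. So $\operatorname{diam}D\le C\eps$. Now expand the kernel in $wM=\int_DV_D$ about $x-y^*=(2,0)$. The linear term integrates to zero, and the formula for $w$ follows.

If $D$ is disconnected, \eqref{3-2} with $\eta=1$ gives
$$\frac1{|D_2|}\int_{D_2}V_D-\frac1{|D_1|}\int_{D_1}V_D=\frac{\alpha M}{|D_1||D_2|}\int_{D_1}\int_{D_2}\frac{y_1-x_1}{|x-y|^{\alpha+2}}\,dy\,dx .$$
The left side is $O(\eps^3)$. Since $l\le C\eps$, the centroid of $D_i$ is at distance at least $c|D_i|/\eps$ from the line $x_1=a$. So the two centroids are at least $c\eps$ apart, and the right side is at least $c\eps^{1-\alpha}$. This is impossible for small $\eps$.
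\end{proof}

\subsection{The case of large $\eps/d$}

\begin{lemma}\label{lem3-2}
As $\eps/d\to\infty$, we have $P=o(E)$ and $w=(\kappa\cS_\alpha+o(1))d^{1-\alpha}$.
\end{lemma}

\begin{proof}
Fix a maximizer $\rho$ whose quotient in \eqref{3-1} is close to $\cS_\alpha$. By the proof of Lemma \ref{lem2-3}, passing to $\rho_{1,\lambda}$ with $\lambda\ge1$ does not decrease the quotient. It multiplies $M^3/I^2$ by $\lambda$. Isotropic dilations change neither quantity. For $\omega$ we have $M^3/I^2=\pi\eps^2/d^2$, so $E=(\cS_\alpha-o(1))M^{\alpha-1}I^\kappa$. It follows that $\lambda^{-1}E(\omega_{1,\lambda})\le(1+o(1))E$ for all $\lambda$. The bound on the second derivative gives $P=o(E)$, and \eqref{2-6} gives the formula for $w$.
\end{proof}

Take a sequence with $\eps/d\to\infty$, and rescale so that $\sup_Dx_1=1$. Then $d\le1$, so $M\ge I$ and $w\ge c$. By \eqref{2-1}, the integral of $G(x,\cdot)$ over the strip $\{0<y_1<1\}$ is bounded for $x_1\le1$. As $(1,0)\in\partial D$, we get $w+\mu=\cG\omega(1,0)\le C$. By \eqref{2-6} and Lemma \ref{lem3-2}, $E\le CI$.

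\begin{lemma}\label{lem3-3}
With this normalization, $|\{x_1:0<l(x_1)<R\}|\to0$ for every $R>0$.
\end{lemma}

\begin{proof}
We first show that $I\to\infty$. Since $\cG\omega(1,0)\ge c$, there is a fixed $\delta>0$ such that $\{x_1>\delta:l(x_1)>\delta\}$ has measure at least $\delta$. If $I$ were bounded along a subsequence, $l$ would be uniformly bounded on half of this set. Then \eqref{2-7} would give $P\ge c$, whereas $P=o(E)=o(1)$.

Next let $\omega+\zeta\in\cA$, with $\zeta$ supported in $\{x_1\le1\}$ and $\|\zeta\|_1\le C$. A dilation with parameters $(1,1)+O(1/I)$ restores the mass and the impulse. Recall that $F(\omega_{a,b})$ is stationary at $(1,1)$. By \eqref{2-3} its second derivatives are $O(I)$, and adding $\zeta$ changes its first derivatives by $O(1)$. Hence
\begin{equation}\label{3-3}
F(\omega+\zeta)-F(\omega)\le C/I\to0 .
\end{equation}

Let $D^t=\{|x_2|<l(x_1)-t\}$, and note that $D^t+te_2\subset D$. Using $u(x_1,l(x_1))=0$ where $l>0$, we find for a.e.\ $t>0$
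$$\frac d{dt}F(\chi_{D^t})=2\int_{\{l>t\}}\cG\chi_{D\setminus(D^t+te_2)}\big(x_1,l(x_1)\big)\,dx_1 .$$
Fix $\delta,R'>0$ and let $Z=\{x_1>\delta:\delta<l(x_1)<R'\}$. For $t<\delta$, each vertical section of $D\setminus(D^t+te_2)$ over $Z$ has length $2t$. So the right side is at least $c_{\delta,R'}t|Z|^2$. Integrating over $0<t<\delta$ and using \eqref{3-3}, we get $|Z|\to0$.

As $\delta$ is arbitrary, within $\{|x_2|<R'\}$ the set $D$ differs from $\{l\ge R'\}\times\R$ by a set of measure $o(1)$. As $R'$ is arbitrary, $u(x)-u(x_1,0)\to0$ uniformly for $0<x_1<1$ and $|x_2|\le R+1$. Let $\zeta$ be the indicator function of $\{0<l<R\}\times(R,R+1)$. Since $u(x_1,0)>0$ wherever $l(x_1)>0$, we have $\int u\zeta\ge-o(1)$. Then \eqref{3-3} gives $E(\zeta)\to0$, which proves the lemma.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
The asymptotics of $W$ and the connectedness for small $\eps/d$ follow from \eqref{2-14} and Lemmas \ref{lem3-1} and \ref{lem3-2}. Suppose that $D$ is disconnected along a sequence with $\eps/d\to\infty$, normalized as above. Then $D_2$ projects onto $(a,1)$, and we may assume that $a$ converges.

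We first bound $w$ from above. With $T$ as in Lemma \ref{lem2-3}, the function
$$\phi(h)=\int\frac{\alpha h\,T(s)\,ds}{(h^2+s^2)^{1+\alpha/2}}=\alpha h^{-\alpha}\int\frac{T(hs)\,ds}{(1+s^2)^{1+\alpha/2}}$$
is decreasing in $h>0$. The integral of $\partial_{x_1}G$ over the two sections at $x_1>y_1$ equals $\phi(x_1+y_1)-\phi(x_1-y_1)$. Hence $\int_{D_2}\partial_1\cG\chi_{D_1}\le0$. Now \eqref{3-2} for $D_2$, with $\eta=1$, gives
\begin{equation}\label{3-4}
w\le\sup_{D_2}V_{D_2}\le c_\alpha\int_a^1\frac{dy_1}{(a+y_1)^\alpha},\qquad c_\alpha=\alpha\int_\R\frac{ds}{(1+s^2)^{1+\alpha/2}} .
\end{equation}

Fix a large $R$, and let $x\in D_1$ with $|x_2|\le R$. Every section of $D_2$ contributes positively to $\partial_1\cG\chi_{D_2}(x)$. A section with $l(y_1)\ge2R$ contributes at least
$$\tfrac9{10}c_\alpha\big((y_1-x_1)^{-\alpha}+(y_1+x_1)^{-\alpha}\big)\ge\tfrac95c_\alpha(a+y_1)^{-\alpha}.$$
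By Lemma \ref{lem3-3}, \eqref{3-4} and $c\le w\le C$, we eventually have $\partial_1\cG\chi_{D_2}(x)\ge\frac32w$ for all such $x$. This includes the case $a\to0$, in which the lower bound tends to infinity.

Apply \eqref{3-2} with $\eta=(1-|x_2|/R)^+$. Since $|x_1-y_1||x-y|^{-\alpha-1}$ has a bounded integral over the strip $\{0<y_1<1\}$,
$$\frac w2\int_{D_1}\eta\le\frac CR\,|D_1\cap\{|x_2|<R\}|\le\frac{2C}R\int_{D_1}\eta .$$
The last step uses Steiner symmetry. Here $C$ is independent of $R$, so a large $R$ contradicts $w\ge c$.
\end{proof}

\section{Regularity of co-rotating and travelling patches}

In this section $\vartheta_0$ is any patch satisfying \eqref{1-2}, and $\|\cdot\|$ is the supremum norm. For a function of one variable we write
$$\Delta_tv=v(\cdot+t)-v,\qquad Q_hv=\Delta_hv/|h|,\qquad\delta_t^2v=\Delta_tv+\Delta_{-t}v .$$

\subsection{Lipschitz boundaries are $C^1$}

\begin{lemma}\label{lem4-1}
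The boundary of the patch is of class $C^1$.
\end{lemma}

\begin{proof}
Write $D_i$ locally as $\{x_2<f(x_1)\}$, with $f$ Lipschitz. Let $\mathcal R=(-\delta,\delta)\times(-\delta',\delta')$ be a small rectangle with $\delta'>\delta\|f'\|$. The function $(K\chi_{\R^2\setminus\mathcal R})*\vartheta_0$ is locally Lipschitz, because its kernel has locally bounded variation. So \eqref{1-2} shows that
$$x\mapsto\int_{-\delta}^\delta\Big(\int_0^{Q_hf(x)}(1+s^2)^{-\alpha/2}ds\Big)|h|^{1-\alpha}dh$$
is locally Lipschitz. The bounded functions $v_t=\Delta_tf/t$ therefore satisfy
\begin{equation}\label{4-1}
\Big|\int_{-\delta}^\delta a_t(x,h)\frac{v_t(x)-v_t(x+h)}{|h|^\alpha}dh\Big|\le C,\qquad0<c\le a_t\le1 .
\end{equation}

Let $m^+$ and $m^-$ be the upper and lower limits of $v_t(x)$ as $(x,t)\to(x_0,0)$. Given $\tau>0$, choose $r<\delta/2$ such that $m^--\tau\le v_t(x)\le m^++\tau$ for $|x-x_0|\le r$ and $0<|t|\le r$. Fix $\rho<r/4$. Along a sequence $t\to0$, the maximum of
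$$v_t(x)-3\tau\min(1,|x-x_0|/\rho)\qquad\text{over }|x-x_0|\le r$$
exceeds $m^+-2\tau$. It is thus attained at some $\bar x$ with $|\bar x-x_0|<\rho$. For $|y-x_0|\le r$ we have both
$$v_t(\bar x)-v_t(y)\ge-3\tau|\bar x-y|/\rho\quad\text{and}\quad v_t(\bar x)-v_t(y)\ge(m^++\tau-v_t(y))-3\tau .$$
In \eqref{4-1} at $\bar x$, use the first bound for $|y-x_0|<2\rho$ and the second for $2\rho\le|y-x_0|\le r$. Since $v_t\to f'$ a.e., we obtain
$$\int_{2\rho<|y-x_0|<r}\frac{m^++\tau-f'(y)}{|y-x_0|^\alpha}dy\le C\tau\int_{2\rho}^r\frac{dh}{h^\alpha}+C_r .$$
The same bound holds with $f'-m^-+\tau$ in the numerator. Add the two and let $\rho\to0$. The integral of $h^{-\alpha}$ diverges because $\alpha\ge1$, so $m^+-m^-\le C\tau$. Hence $m^+=m^-$ at every $x_0$, which means $f\in C^1$.
\end{proof}

\subsection{The boundary equation}

Fix a boundary curve of $D_i$, with a regular $C^1$ parametrization $\gamma$ over $\mathbb T=\R/2\pi\mathbb Z$. Let $n$ be a trigonometric polynomial close to the outer normal. For small $\delta$, the map $\gamma(x)+zn(x)$ embeds $\mathbb T\times[-\delta,\delta]$. Replacing $\gamma$ by a $C^1$-close trigonometric polynomial, we get an analytic embedding $\Phi(x,z)$. Its image meets no other boundary curve, and in it $D_i$ is $\{z<f(x)\}$ with $f\in C^1(\mathbb T)$ and $\|f\|\le\delta/4$. Let $J=|\det D\Phi|$.

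At the point $\Phi(x,f(x))$, split the potential of $\{z<f\}$ along the level $z=f(x)$. Then \eqref{1-2} becomes
\begin{equation}\label{4-2}
\int_{-\pi}^\pi F_h(P_h(x))|h|^{1-\alpha}dh=0,\qquad P_h(x)=(x,f(x),Q_hf(x)),
\end{equation}
where
$$F_h(x,z,Q)=g(x,z)+\int_0^Q\Big|\frac{\Phi(x,z)-\Phi(x+h,z+|h|s)}h\Big|^{-\alpha}J(x+h,z+|h|s)\,ds .$$
Up to a constant factor, $g$ is the potential of $\Phi(\mathbb T\times(-\delta,z))$ at $\Phi(x,z)$, plus terms that are clearly analytic for $|z|\le\delta/2$. This potential is analytic too. To see it, use the integration variables $(x+h,z-(z+\delta)k)$ with $|h|<\pi$ and $0<k<1$. The squared distance to $\Phi(x,z)$, divided by $h^2+k^2$, is entire in $(x,z)$. It is locally bounded, and bounded below at real points, uniformly in $(h,k)$.

The same reasoning applies to the integral in $F_h$. Thus $F_h$ is holomorphic and bounded, uniformly in $h$, on a uniform complex neighbourhood of the convex set
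$$\{x\in\R,\ |z|\le\delta/2,\ |z+|h|Q|\le\delta/2,\ |Q|\le\|f'\|\}.$$
This set contains the values of $P_h$, and on it
\begin{equation}\label{4-3}
\partial_QF_h\ge c>0,\qquad|D^mF_h|\le B^mm!\quad(m\ge1).
\end{equation}

For $0<\ell\le\frac12$ let $k_\ell(h)=(h^2+\ell^2)^{-\alpha/2}\xi(h)$ and $\Lambda_\ell=\int k_\ell$. Then $\Lambda_\ell\ge c\ell^{1-\alpha}+c\int_\ell^\pi h^{-\alpha}dh$, and $\Lambda_\ell\to\infty$ as $\ell\to0$. For periodic $v$ put $d_v(t,h)=\sup_{0<s\le2t}\|\Delta_sQ_hv\|$.

\begin{lemma}\label{lem4-2}
Let $v$ be periodic and Lipschitz. If $a(x,h)$ is bounded and $a\ge c$, then
\begin{equation}\label{4-4}
\Lambda_\ell\|v\|\le\|k_\ell*v\|+C\Big\|\int_{-\pi}^\pi a(\cdot,h)Q_hv\,|h|^{1-\alpha}dh\Big\| .
\end{equation}
If $\|\delta_t^2v\|\le Nt(t+\tau)^\sigma$ for all $t>0$, where $\tau\ge0$ and $0<\sigma\le1$, then
\begin{equation}\label{4-5}
d_v(t,h)\le CN\min\Big(1,\frac t{|h|}\Big)\Big((t+|h|+\tau)^\sigma+\tau^\sigma\Big|\log\frac{|h|}t\Big|\Big).
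\end{equation}
\end{lemma}

\begin{proof}
For \eqref{4-4}, evaluate the integral at a maximum point of $|v|$. There $Q_hv$ has one sign, and $|h|^{-\alpha}\ge k_\ell(h)$.

For \eqref{4-5}, let $0<s\le b$ and choose $s'=2^ns\in(b/2,b]$. The function $\Delta_{s'}\Delta_bv$ is a translate of $\delta^2_{(b+s')/2}v-\delta^2_{(b-s')/2}v$. Also $\Delta_{2s}v/(2s)-\Delta_sv/s$ is a translate of $\delta_s^2v/(2s)$. Summing over the $n$ dyadic scales gives
$$\|\Delta_s\Delta_bv\|\le CNs\big((b+\tau)^\sigma+\tau^\sigma\log(b/s)\big),$$
and \eqref{4-5} follows.
\end{proof}

\subsection{Smoothness and analyticity}

\begin{lemma}\label{lem4-3}
The function $f$ belongs to $W^{2,\infty}$.
\end{lemma}

\begin{proof}
Apply $\delta_t^2$ to \eqref{4-2}. Taylor's formula at the midpoint of $P_h(x\pm t)$, and the mean value theorem between this midpoint and $P_h(x)$, give
$$\delta_t^2(F_h\circ P_h)=a\,Q_h\delta_t^2f+O\big(\|\delta_t^2f\|+t^2+d_f(t,h)^2\big),\qquad a\ge c .$$
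By \eqref{4-4}, for all sufficiently small $\ell$,
\begin{equation}\label{4-6}
\Lambda_\ell\|\delta_t^2f\|\le Ct^2\|k_\ell''*f\|+Ct^2+C\int_{-\pi}^\pi d_f(t,h)^2|h|^{1-\alpha}dh .
\end{equation}
Fix $\sigma\in(\alpha/2,1)$. For $\tau>0$, the number $N=\sup_t\|\delta_t^2f\|/(t(t+\tau)^\sigma)$ is finite. Since $k_\ell$ is even,
$$\|k_\ell''*f\|\le\int|k_\ell''(h)|\,\|\delta_h^2f\|\,dh\le CN\ell^{-\alpha}(\ell+\tau)^\sigma .$$
Let $\varpi$ be the modulus of continuity of $f'$. Then $d_f(t,h)\le C\min(1,t/|h|)\varpi(t+|h|)$. Multiplying this bound by \eqref{4-5}, we see that the integral in \eqref{4-6} is at most $CNe(t)t^{2-\alpha}(t+\tau)^\sigma$, where
$$e(t)=\int_0^\infty\min(1,s^{-2})\,\varpi(t+ts)(1+s)^\sigma(1+|\log s|)s^{1-\alpha}ds\to0\qquad(t\to0).$$
With $\ell=\Theta t$, $\Theta\ge1$ and $t$ small, \eqref{4-6} becomes
$$\|\delta_t^2f\|\le CNt(t+\tau)^\sigma\big(\Theta^{\sigma-1}+\Theta^{\alpha-1}e(t)\big)+Ct^2 .$$
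Choose $\Theta$ large and then $t\le t_0$ small. For $t\ge t_0$ use the Lipschitz bound. We get $N\le N/2+C$, uniformly in $\tau$, so $\|\delta_t^2f\|\le Ct^{1+\sigma}$.

Now \eqref{4-5} with $\tau=0$ gives $d_f(t,h)\le Ct|h|^{\sigma-1}$. As $2\sigma>\alpha$, \eqref{4-6} with a fixed $\ell$ gives $\|\delta_t^2f\|\le Ct^2$.
\end{proof}

\begin{lemma}\label{lem4-4}
The function $f$ belongs to $C^\infty$.
\end{lemma}

\begin{proof}
Suppose $f\in W^{n,\infty}$ with $n\ge2$, and let $v=f^{(n-1)}$. Differentiating \eqref{4-2} $n-1$ times gives
$$\int_{-\pi}^\pi(a_hQ_hv+R_h)|h|^{1-\alpha}dh=0,\qquad a_h=\partial_QF_h(P_h).$$
Here $a_h$ and $R_h$ are uniformly smooth functions of $x$, of $f^{(j)}$ for $j\le n-1$, and of $Q_hf^{(j)}$ for $j\le n-2$. These arguments are uniformly Lipschitz. Their second differences, and hence those of $a_h$ and $R_h$, are bounded by $C(t^2+\|\delta_t^2v\|+t\,d_v(t,h))$. Apply $\delta_t^2$ and the product rule. Since $Q_hv$ is bounded, \eqref{4-4} gives
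$$\Lambda_\ell\|\delta_t^2v\|\le C_\ell t^2+C\|\delta_t^2v\|+Ct\int_{-\pi}^\pi d_v(t,h)|h|^{1-\alpha}dh .$$
Let $N=\sup_t\|\delta_t^2v\|/(t(t+\tau))$, which is finite. By \eqref{4-5} with $\sigma=1$, the integral is at most $CN(t+\tau)$ for $t\le1$. Fixing $\ell$ with $\Lambda_\ell$ large, we get $N\le C$ uniformly in $\tau$. So $f\in W^{n+1,\infty}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm3}]
It remains to show that $f$ is analytic. Put $c_j=\|f^{(j)}\|/j!$ and $p_j(h)=\|\partial_x^jP_h\|/j!$. Then $p_1\le C$. For $j\ge2$ we have $p_j(h)\le C\min((j+1)c_{j+1},c_j/|h|)$, and so
\begin{equation}\label{4-7}
\int_{-\pi}^\pi p_j(h)|h|^{1-\alpha}dh\le C\Lambda_\ell\big(\ell(j+1)c_{j+1}+c_j\big).
\end{equation}
Differentiate \eqref{4-2} $n\ge3$ times. Use \eqref{4-3}, \eqref{4-4} and $\|k_\ell'\|_1\le C\Lambda_\ell/\ell$. For all sufficiently small $\ell$, independently of $n$, we get
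\begin{equation}\label{4-8}
c_n\le\frac{Cc_{n-1}}{n\ell}+\frac C{\Lambda_\ell}\sum_{m\ge2}B^m\sum_{\substack{j_1+\dots+j_m=n\\ j_i\ge1}}\int_{-\pi}^\pi\prod_{i=1}^mp_{j_i}(h)\,|h|^{1-\alpha}dh .
\end{equation}

Let $s_j=jc_j\rho^{j-1}$ and $S(\rho)=\sum_{j=2}^{n_0}s_j$. Then $\sum_{j<n_0}\rho^j\sup_hp_j\le C(\rho+S)$. Take $\ell=\Theta\rho/n$, with $\Theta\ge1$ and $\Theta\rho$ small, and multiply \eqref{4-8} by $n\rho^{n-1}$. The first term is at most $Cs_{n-1}/\Theta$. The term in which all $j_i=1$ is at most $n\rho^{n-1}C^n$. In the other terms we may assume, at the cost of a factor $m$, that $j_1$ is the largest index. Then $2\le j_1<n\le mj_1$. Applying \eqref{4-7} to $p_{j_1}$, we bound such a term by
$$CmB^m(\Theta s_{j_1+1}+ms_{j_1})\prod_{i\ge2}\rho^{j_i}\sup_hp_{j_i}.$$
Summing over $3\le n\le n_0$ and adding $s_2\le C\rho$ gives
$$S\le C\rho+\frac C\Theta S+C\Theta S\sum_{m\ge2}m^2B^m\big(C(\rho+S)\big)^{m-1}.$$
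Fix $\Theta$ large. Then $S\le C_1\rho+C_1S(\rho+S)$ whenever $\rho+S$ is small, with constants independent of $n_0$. Since $S$ is continuous and $S(0)=0$, it follows that $S\le2C_1\rho$ on an interval $[0,\rho_0]$ independent of $n_0$. Hence $\sum_jjc_j\rho_0^{j-1}<\infty$, and $f$ is analytic.
\end{proof}

\appendix
\section{Auxiliary results}

\begin{lemma}\label{A-1}
Let $1\le\alpha<2$ and $\beta=1-\alpha/2$. For $-1\le c<1$ define
$$R(c)=c\int_0^\infty\Big(\frac1{(1-2ct+t^2)^{\alpha/2}}-\frac1{(1+t)^\alpha}\Big)dt,\qquad
H_\alpha=\int_0^\infty\Big(\frac{1-t^{-\beta}}{|1-t|^\alpha}-\frac1{(1+t)^\alpha}\Big)dt .$$
Then $R(-1)=0$, $R'\ge-\frac12$, and $H_\alpha<-1$.
\end{lemma}

\begin{proof}
Clearly $R(-1)=0$. Put $\rho=1-2ct+t^2\le(1+t)^2$. Then $R'(c)\ge\alpha c\int_0^\infty t\rho^{-1-\alpha/2}dt$, which is nonnegative for $c\ge0$. For $c=-b<0$ we have $\alpha\int_0^\infty(t+b)\rho^{-1-\alpha/2}dt=1$ and $\int_0^\infty\rho^{-1-\alpha/2}dt\ge1/(\alpha+1)$. Hence
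$$-R'(c)\le b\Big(1-\frac{\alpha b}{\alpha+1}\Big)\le b\Big(1-\frac b2\Big)\le\frac12 .$$

Direct integration gives $H_1=-4\log2$. For $\alpha>1$, the substitution $t\to1/t$ on $(1,\infty)$ yields
$$H_\alpha+\frac1{\alpha-1}=\int_0^1\frac{(t^{-\beta}-1)^2}{(1-t)^\alpha}dt=\mathrm B(1-2\beta,1-\alpha)-2\mathrm B(1-\beta,1-\alpha)-\frac1{\alpha-1}.$$
The second equality follows by analytic continuation in the second argument of the Beta function. The first Beta function vanishes, since its arguments add up to zero. By the duplication formula,
$$H_\alpha=\frac{\phi(\beta)-2}{\alpha-1},\qquad\phi(\beta)=\pi^{-1/2}4^\beta\,\Gamma(1-\beta)\Gamma(\tfrac12+\beta).$$
The function $\phi$ is strictly convex, with $\phi(0)=1$ and $\phi(\frac12)=2$. So $\phi(\beta)<1+2\beta=3-\alpha$, which gives $H_\alpha<-1$.
\end{proof}

\end{document}
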